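\documentclass[reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Uniform expansions of the emptiness formation probability]
{Uniform asymptotic expansions of the emptiness formation probability of the six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain complete asymptotic expansions of the emptiness formation probability of the free-fermion six-vertex model with domain wall boundary conditions in the disordered, ordered, and critical regimes. The frozen rectangle and the weights are arbitrary, and the constants in the error estimates depend on no parameter of the model. Outside the critical regime, optimal truncation leaves an exponentially small error. The main tool is a maximum principle for the sixth Painlev\'e equation.
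\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Correlation functions of solvable lattice models are often $\tau$-functions of Painlev\'e equations whose coefficients grow with the lattice. Kitaev and Pronko \cite{KP} showed that the emptiness formation probability (EFP) of the free-fermion six-vertex model is a $\tau$-function of the sixth Painlev\'e equation (P6). They used this to expand the EFP to all orders when the frozen region is a square, the weights are fixed, and the corner of the square stays at a macroscopic distance from the arctic ellipse.

In this paper we remove all three restrictions. We assume nothing about the relative sizes of the parameters, so the rectangle may be arbitrarily thin and the weights may degenerate with the lattice. On either side of the ellipse a single explicit quantity controls the error. A third expansion describes the passage through the ellipse and overlaps with the other two.

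The uniformity comes from positivity. The EFP can be written in terms of either of two real solutions of P6, and both lie in a region where the equation obeys a maximum principle. This forces them to stay close to the formal solution. The existence of two such solutions also explains why the odd orders are absent in the disordered and critical regimes.

\subsection{The model}

A configuration of the six-vertex model is an orientation of the edges of the $N\times N$ square lattice such that two arrows enter each vertex. Under domain wall boundary conditions the external vertical arrows point inward and the external horizontal arrows point outward. The probability of a configuration is proportional to the product of its vertex weights. With the vertex types numbered as in \cite{KP}, the free-fermion weights are
\[
w_1=w_2=\sqrt{1-\alpha},\qquad w_3=w_4=\sqrt\alpha,\qquad w_5=w_6=1,\qquad 0<\alpha<1.
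\]

\subsection{Emptiness formation probability}

Let $N=r+s+q$. The EFP $F=F_{r,s,q}(\alpha)$ is the probability that all vertices of the $s\times(s+q)$ rectangle in the top left corner are of type 2, with arrows pointing left and down. It equals $0$ for $s>r$ and $(1-\alpha)^{s(s+q)}$ for $s=r$, so we assume $1\le s<r$ and $q\ge0$. We write
\[
\ell=r-s,\qquad \mu=\min(s,\ell),\qquad \bar z=1-z;
\]
the bar never denotes complex conjugation. Define $0<a<b\le1$ by
\[
\begin{gathered}
Q(z)=\ell^2\bar z+q^2z-N^2z\bar z=N^2(z-a)(z-b),\\
a,b=N^{-2}\big(\sqrt{r(r+q)}\mp\sqrt{s(s+q)}\big)^2 .
\end{gathered}
\]
The corner of the rectangle reaches the arctic ellipse at $\alpha=a$. The regime is called disordered for $\alpha>a$ and ordered for $\alpha<a$. In both, our large parameter is
\begin{equation}\label{Lambda}
\Lambda=N\,\frac{|\alpha-a|^{3/2}\,(|\alpha-a|+b-a)^{1/2}}{\max(\alpha,a)\,\max(\bar\alpha,\bar a)}.
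\end{equation}

\subsection{Main result: uniform asymptotic expansions}

The letters $c$ and $C$ denote positive \emph{absolute} constants. For a variable $y$ put
\[
\begin{gathered}
\xi=\ell/y,\qquad \eta=q/\bar y,\qquad E(y)=N^2-\ell^2/y-q^2/\bar y=-Q(y)/(y\bar y),\\
T(y)=N^2(\ell^2\bar y^3+q^2y^3)-\ell^2q^2 .
\end{gathered}
\]
For $\alpha\in(a,1)$ let $y_*$ be the unique root in $(a,\ell/N)$ of $\alpha\xi^2+\bar\alpha\eta^2=N^2$. With $\Theta(m,z)=m\log\frac{z}{2\sqrt m}$ and $y=y_*$, define $\varphi$ by
\begin{multline}\label{phi}
-\varphi=\Theta(s(s+q),\xi-N)+\Theta(r(r+q),\xi+N)\\
+\Theta(rs,N-\eta)+\Theta((r+q)(s+q),N+\eta)\\
-\Theta(s(r+q),\xi-\eta)-\Theta(r(s+q),\xi+\eta)+\tfrac{\ell^2}2\log y+\tfrac{q^2}2\log\bar y .
\end{multline}
Let $G$ be the Barnes function and $\zeta$ the Riemann zeta function, and set
\[
\begin{gathered}
\gamma(k)=\log G(k+1)-\tfrac{k^2}2\log k+\tfrac34k^2-\tfrac k2\log2\pi+\tfrac1{12}\log k-\zeta'(-1),\\
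\Sigma[g(k)]=g(s)+g(s+q)+g(\ell)+g(N)-g(r)-g(r+q)-g(2s+q).
\end{gathered}
\]

\begin{theorem}\label{T1}
If $\alpha\in(a,1)$ and $\Lambda\ge C$, then for every $n\ge1$
\begin{multline}\label{dis}
\log F=-\varphi-\frac18\log E(y_*)-\frac1{24}\log T(y_*)+\frac1{12}\log\big(16rs(r+q)(s+q)\big)\\
+\zeta'(-1)+\Sigma[\gamma(k)]+\sum_{k=1}^{n-1}f_k+R_n,\qquad |R_n|\le\Big(\frac{Cn}{\Lambda}\Big)^{2n}.
\end{multline}
Here $f_k$ is the integral from $\ell/N$ to $y_*$ of a recursively computable rational function. It is homogeneous of degree $-2k$ in $(r,s,q)$, and $|f_k|\le(Ck/\Lambda)^{2k}$.
\end{theorem}

For $\alpha\in(0,a)$ put $m=\sqrt{(a-\alpha)/(b-\alpha)}$ and
\begin{multline}\label{chi}
\chi=\int_\alpha^a\frac{\sqrt{Q(z)}}{z\bar z}\,\rmd z
=2\ell\artanh\big(m\sqrt{b/a}\big)\\
+2q\artanh\Big(m\sqrt{\bar b/\bar a}\Big)-2N\artanh m .
\end{multline}
Let also $\Gamma_*(k)=k!\,(\rme/k)^k/\sqrt{2\pi k}$.

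\begin{theorem}\label{T2}
If $\alpha\in(0,a)$ and $\Lambda\ge C$, then for every $n\ge1$
\begin{multline}\label{ord}
\log(1-F)=-\chi+\log\frac{N^2(b-a)\alpha\bar\alpha}{8\pi Q(\alpha)^{3/2}}
+\log\frac{\ell^2\,\Gamma_*(r)\Gamma_*(r+q)}{(\ell+1)^2\Gamma_*(\ell)^2\Gamma_*(s)\Gamma_*(s+q)}\\
+\sum_{k=1}^{n-1}g_k+R_n,\qquad |R_n|\le\Big(\frac{Cn}{\Lambda}\Big)^{n}.
\end{multline}
Here $g_k$ is the integral from $0$ to $\alpha$ of a recursively computable rational function of $z$ and $\sqrt{Q(z)}$. It is homogeneous of degree $-k$ in $(r,s,q)$, and $|g_k|\le(Ck/\Lambda)^k$.
\end{theorem}

To describe the transition, define $\delta$, $h$, and $x$ by
\begin{equation}\label{scaling}
\delta^3=\frac4{N^2a\bar a(b-a)},\qquad h=\frac{b\bar a}{b-a}\,\delta,\qquad
\frac\alpha{\bar\alpha}=\frac a{\bar a}\,\rme^{-\delta x}.
\end{equation}
Then $c\mu^{-2/3}\le h\le C\mu^{-2/3}$; see Sect.~\ref{S:regimes}. Let $F_{\rm TW}$ be the GUE Tracy--Widom distribution function, $\jx=(1+x^2)^{1/2}$, and $\omega_p(x)=\jx^p/(1+\rme^x)$.

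\begin{theorem}\label{T3}
For every $n\ge1$ there is a constant $C_n$, depending only on $n$, such that if $\mu\ge C_n$ and $x\ge-h^{-1/3}$, then
\begin{equation}\label{crit}
\Big|\log F-\log F_{\rm TW}(x)-\sum_{k=1}^{n-1}h^kL_k(x)\Big|\le C_nh^n\omega_{n+3}(x).
\end{equation}
The functions $L_k$ depend on $(r,s,q)$ only through $a$ and $b$, and $|L_k|\le C_k\omega_{k+3}$.
\end{theorem}

\begin{corollary}\label{Cor}
For all $r,s,q,\alpha$ we have $|F-F_{\rm TW}(x)|\le C\mu^{-2/3}$.
\end{corollary}

\begin{remark}
Taking $n$ to be a small multiple of $\Lambda$ in \eqref{dis} and \eqref{ord} gives $|R_n|\le C\rme^{-c\Lambda}$. For $|x|\ge h^{-1/3}$ one has $\Lambda\ge c\mu^{1/3}$. Hence, as $\mu\to\infty$, the theorems determine $F$ with a relative error smaller than any prescribed power of $1/\mu$, uniformly in all $q\ge0$ and $\alpha\in(0,1)$. Theorems~\ref{T1} and~\ref{T2} do not require $\mu$ to be large.
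\end{remark}

\begin{remark}
For $q=0$ we have $b=1$ and $y_*=\sqrt{a\alpha}$. If $\alpha$ is fixed and $s/r$ stays in a compact subset of $(0,1)$ on which $a\ne\alpha$, then $\Lambda$ is of order $s$. Inserting the Stirling series of $\gamma$ and $\Gamma_*$ then gives the expansions of \cite[Theorems 1.2 and 1.3]{KP}.
\end{remark}

Let us compare these results with earlier work on $q>0$. Johansson \cite{J} found $\chi$ and the Tracy--Widom limit, and Colomo and Pronko \cite{CP} found the leading term in the disordered regime. Moderate deviations were obtained to leading order in \cite{BDMMZ}. The closest works are \cite{BCMS} and \cite{CC}.

Byun, Charlier, Moreillon, and Simm \cite{BCMS} obtained both tails up to the constant terms, with errors $O(\log N/N)$ and $o(1)$, for fixed $\alpha$ and fixed limiting ratios. In the disordered regime they treat bounded $q$ and $q$ of order $s$ separately, and suggest that one expansion should hold uniformly across the two cases. Theorem~\ref{T1} provides it.

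Charlier and Claeys \cite{CC} studied the equivalent domino tiling problem at fixed $\alpha$ by Riemann--Hilbert analysis. For rectangles with both sides of order $N$, they reach the constant term in the disordered regime, including small $\ell$ and the approach to the ellipse. They also prove the leading Tracy--Widom approximation in a growing window.

For fixed $\alpha$ and fixed nondegenerate ratios, the existence of a full expansion in the disordered regime also falls within the one-cut theory of Borot and Guionnet \cite{BG}, through Proposition~\ref{P:JUE} below. What is new in Theorems~\ref{T1} and~\ref{T2} is that all orders are controlled uniformly over the whole parameter space, with factorial bounds on the remainders.

By the same proposition, Theorem~\ref{T3} describes an extreme eigenvalue of the Jacobi unitary ensemble. Johnstone \cite{Jo} introduced the logistic scale used in \eqref{scaling} and proved the rate $s^{-2/3}$ for comparable dimensions. Didier, Gkogkou, Lopez Santander, and McLaughlin \cite{DGLM} found the first correction, with remainder $O(s^{-1})$, allowing one dimension to grow as a power of the others. For full expansions in Gaussian, Laguerre, and polynomial-potential ensembles, with $x$ bounded below, see \cite{Bo,LMZ}. Theorem~\ref{T3} gives all orders with no relation between the dimensions. In particular, it supplies the complete transitional expansion proposed in the conclusion of \cite{KP}.

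\section{EFP and integrable structures}

In this section we recall a representation of the EFP as a gap probability and construct the associated Fuchs pair.

\subsection{EFP as a gap probability}

\begin{proposition}[\cite{J,BCMS}]\label{P:JUE}
Let $w(z)=z^\ell\bar z^q$. Then
\[
F=\frac{Z(\alpha)}{Z(0)},\qquad
Z(\alpha)=\frac1{s!}\int_{[\alpha,1]^s}\prod_{i<j}(z_i-z_j)^2\prod_{i=1}^sw(z_i)\,\rmd z_i .
\]
\end{proposition}

Indeed, as noted in \cite[Sect.~2.1]{KP}, the Hankel representation of $F$ coincides with the formula of \cite[Proposition 1.3]{J}. Thus $F$ is the probability that the last passage time through an $(s+q)\times s$ array of independent geometric variables with parameter $\alpha$ is at most $\ell$. The duality theorem of \cite[Sect.~2]{BCMS} identifies this with the probability that the largest eigenvalue of the $s$-point Jacobi unitary ensemble with weight $z^q\bar z^\ell$ is at most $\bar\alpha$.

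The constants of integration will be fixed by the limits
\begin{align}
\lim_{\alpha\to1}\big(\log F-s(s+q)\log\bar\alpha\big)&=\Sigma[\log G(k+1)],\label{at1}\\
\lim_{\alpha\to0}\alpha^{-\ell-1}(1-F)&=\binom r{\ell+1}\binom{r+q}{\ell+1}.\label{at0}
\end{align}
The second is proved in \cite[Sect.~4.3]{KP}. For the first, note that $\bar\alpha^{-s(s+q)}Z(\alpha)$ tends to the value of $Z(0)$ at $\ell=0$, and use Selberg's formula
\[
Z(0)=\prod_{j=0}^{s-1}\frac{j!\,(\ell+j)!\,(q+j)!}{(\ell+q+s+j)!}.
\]

\subsection{The Fuchs pair}

Let $\pi_j$ be the monic orthogonal polynomials for $w$ on $[\alpha,1]$, let $n_j$ be their squared norms, and put $\hat\pi_j(z)=\int_\alpha^1\pi_j(p)w(p)\,\rmd p/(z-p)$. Following \cite{FIK}, consider
\[
Y(z)=\begin{pmatrix}\pi_s&\hat\pi_s\\ \pi_{s-1}/n_{s-1}&\hat\pi_{s-1}/n_{s-1}\end{pmatrix}
\begin{pmatrix}w^{1/2}&0\\0&w^{-1/2}\end{pmatrix}.
\]
This matrix has determinant $1$ and constant jumps. Near $z=\alpha$ it equals $\hat Y(z)\left(\begin{smallmatrix}1&\log(z-\alpha)\\0&1\end{smallmatrix}\right)$ with $\hat Y$ holomorphic. Near $0$ and $1$ it is a holomorphic matrix times a factor independent of $\alpha$. By Liouville's theorem,
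\begin{equation}\label{Fuchs}
\partial_zY=AY,\qquad A=\frac{A_0}z+\frac{A_1}{z-1}+\frac{A_\alpha}{z-\alpha},\qquad
\partial_\alpha Y=-\frac{A_\alpha}{z-\alpha}Y.
\end{equation}
The eigenvalues of $A_0,A_1,A_\alpha$ are $\pm\ell/2$, $\pm q/2$, and $0$, and the sum of these matrices is $\operatorname{diag}(N/2,-N/2)$.

The residue of $-\det A$ at $z=\alpha$ is $(\hat Y^{-1}\partial_z\hat Y)_{21}(\alpha)$. By the Christoffel--Darboux formula it equals $-w(\alpha)\sum_{j<s}\pi_j(\alpha)^2/n_j$. This is $\partial_\alpha\log F$, because $Z=\prod_{j<s}n_j$. The behavior at $0,1,\infty$ now gives
\begin{equation}\label{detA}
-\det A(z)=\frac{Q(z)}{4z^2\bar z^2}+\frac{\alpha\bar\alpha\,\partial_\alpha\log F}{z\bar z(z-\alpha)}.
\end{equation}

\section{EFP and P6}

The relation of the Jacobi ensemble to P6 is well known \cite{HS,CZ}. We need it in a form suited to the maximum principle. A dot denotes $\alpha\bar\alpha\,\rmd/\rmd\alpha$, a subscript $y$ denotes a derivative in $y$, and
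\begin{equation}\label{P}
P(\alpha,y)=\alpha\xi^2+\bar\alpha\eta^2-N^2=(\alpha-y)E_y-E .
\end{equation}

\begin{proposition}\label{P:P6}
For each $\hbar\in\{1,-1\}$ there is a smooth function $y(\alpha)$ on $(0,1)$ with
\begin{equation}\label{apriori}
0<y<\alpha,\qquad \xi>N+\hbar>\eta,\qquad \alpha-y=O(\alpha^{\ell+1})\quad(\alpha\to0),
\end{equation}
such that $W=\log\frac{\alpha-y}{\bar\alpha y}$ and $\theta=\frac{\alpha-y}{\alpha\bar y}=\frac{\rme^W}{1+\rme^W}$ satisfy
\begin{gather}
\hbar^2\big[2\ddot W+(1-2\theta+y\theta)\dot W^2+2(\alpha-y)\dot W\big]=\alpha\bar y\,(P-2\hbar N),\label{PW}\\
\alpha\bar\alpha\,\partial_\alpha\log F=-\frac{(\alpha-y)E(y)}4-\hbar^2\frac{y\theta}{4\alpha}\dot W^2 .\label{FW}
\end{gather}
\end{proposition}

We keep the factors $\hbar^2=1$ because $\hbar$ will also serve as a formal parameter.

\begin{proof}
Put $j=s$ for $\hbar=1$ and $j=s-1$ for $\hbar=-1$. The entry $A_{12}$, respectively $A_{21}$, is proportional to
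\[
\frac1{n_j}\Big(\pi_j\hat\pi_j'-\pi_j'\hat\pi_j-\frac{w'}w\pi_j\hat\pi_j\Big)
=\frac{(N+\hbar)(z-y)}{z\bar z(z-\alpha)}.
\]
This defines $y$; the factor $N+\hbar=2j+1+\ell+q$ is read off at infinity. Taking residues at $0$ and $\alpha$, and using orthogonality, we get
\[
(N+\hbar)y=\frac\ell{n_j}\int_\alpha^1\frac\alpha z\,\pi_j^2w\,\rmd z,\qquad
(N+\hbar)(\alpha-y)=\frac{\alpha\bar\alpha\,w(\alpha)\pi_j(\alpha)^2}{n_j}.
\]
The first quantity lies in $(0,\ell)$. The second is positive, since the zeros of $\pi_j$ lie in $(\alpha,1)$. As $N+\hbar>\ell+q$, this proves \eqref{apriori}.

By the theorem of Jimbo and Miwa \cite{JM}, recalled in \cite[Sect.~3.1]{KP}, the zero of $A_{12}$ solves P6 with the coefficients $\frac12\big((N+1)^2,-\ell^2,q^2,1\big)$. Interchanging the rows of $Y$ exchanges $A_{12}$ with $A_{21}$ and replaces $N$ by $-N$. So in both cases
\[
2\ddot y=\Big(\frac1y-\frac1{\bar y}-\frac1{\alpha-y}\Big)\dot y^2
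+\frac{\alpha\bar\alpha(2\dot y-y\bar y)}{\alpha-y}-y\bar y(\alpha-y)(P-2\hbar N-1).
\]
In terms of $\lambda=\log\frac{\alpha\bar y}{\bar\alpha y}=\log(1+\rme^W)$ this reads
\[
2\ddot\lambda=(1/\theta-y)\dot\lambda^2+(\alpha-y)(P-2\hbar N-2\dot\lambda),
\]
and $\dot\lambda=\theta\dot W$ turns it into \eqref{PW}.

The $(1,2)$ entry of the compatibility condition of \eqref{Fuchs}, evaluated at $z=y$, gives $2(\alpha-y)A_{11}(y)=\dot\lambda$. For $\hbar=-1$ the rows are interchanged first. Since $-\det A(y)=A_{11}(y)^2$, formula \eqref{detA} at $z=y$ is \eqref{FW}.
\end{proof}

\section{Asymptotic expansions of the EFP}

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. ``Bounded'' means bounded by an absolute constant. Three elementary lemmas on differential equations are collected in the Appendix.

\subsection{Three asymptotic regimes}\label{S:regimes}

We have $N^2ab=\ell^2$, $N^2\bar a\bar b=q^2$, and
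\begin{equation}\label{six}
\begin{aligned}
\tfrac N2\big(\sqrt b\mp\sqrt a\big)&=\sqrt{s(s+q)},\ \sqrt{r(r+q)},\\
\tfrac N2\big(\sqrt{\bar a}\mp\sqrt{\bar b}\big)&=\sqrt{rs},\ \sqrt{(r+q)(s+q)},\\
\tfrac N2\big(\sqrt{b\bar a}\mp\sqrt{a\bar b}\big)&=\sqrt{s(r+q)},\ \sqrt{r(s+q)}.
\end{aligned}
\end{equation}
Hence $b\asymp r/N$, $\bar a\asymp(s+q)/N$, and $(b-a)^2\asymp rs(s+q)/N^3$. Therefore
\[
h^{-3/2}=\frac{\ell(b-a)^2}{2b^2\bar a}\asymp\frac{\ell s}r\asymp\mu .
\]
Put $\kappa=\delta/h\le1$. Then $\kappa a\bar a=a(b-a)/b\le\min(a,b-a)$. For $|x|\le c/h$ it follows that $|\alpha-a|\asymp\delta a\bar a|x|$ and $\Lambda\asymp|x|^{3/2}$.

On each side of $a$, the ratio $\Lambda/|\alpha-a|^{1/2}$ increases with $|\alpha-a|$. Consequently, for $k\ge1$,
\begin{equation}\label{integ}
\Big|\int_\alpha^{0\text{ or }1}\frac{\Lambda(z)^{-k}\,\rmd z}{z-a}\Big|\le2\Lambda(\alpha)^{-k},
\end{equation}
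where the endpoint is the one on the same side of $a$ as $\alpha$.

\subsection{Asymptotic expansion in the disordered regime}

For $\alpha\in(a,1]$ put
\[
d=(\alpha-a)+(b-a),\qquad \rho=\frac{\alpha-a}{\alpha\bar a}\le1,\qquad
\nu=\frac{\bar\alpha}{\bar a},\qquad S=N^2\rho\,d,
\]
so that $\Lambda^2=N^2\rho^2(\alpha-a)d=\rho^2\alpha\bar aS$. Primes denote derivatives in $t=\log\frac{\alpha-a}{\bar\alpha}$. Thus $f'=\rho\dot f$, $\nu=1/(1+\rme^t)$, and $(\log\Lambda)'$ is bounded. Since $\dot\rho=1-\rho$, equations \eqref{PW} and \eqref{FW} become
\begin{gather}
\hbar^2\big[2W''+p_1W'^2+p_2W'\big]=\rho^2\alpha\bar y\,(P-2\hbar N),\label{Pt}\\
(\log F)'=-\frac{\rho(\alpha-y)E(y)}4-\hbar^2\frac{y\theta}{4\alpha\rho}W'^2,\label{Ft}
\end{gather}
with $p_1=1-2\theta+y\theta$ and $p_2=2\rho(\alpha-y)-2(1-\rho)$. We first study the root of $P$.

\begin{lemma}\label{L:root}
For $\alpha\in(a,1]$ the equation $P=0$ has a unique root $y=y_*\in(a,\ell/N]$. At this root, with $v=\alpha-y$ and $\Delta=\bar y-\bar\alpha\eta^2/N^2$,
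\[
\begin{gathered}
\tfrac12(\alpha-a)\le v\le\alpha-a,\qquad \tfrac12\bar a\le\bar y\le\bar a,\qquad \tfrac16d\le\Delta\le d,\\
\alpha\xi^2=N^2(y+\Delta),\qquad P_y=-\frac{2N^2\Delta}{y\bar y},\qquad \frac\alpha y\lesssim1+\Lambda .
\end{gathered}
\]
\end{lemma}

\begin{proof}
On $[a,\ell/N]$ we have $\xi\ge N>\eta$, so $E_y=\xi^2-\eta^2>0$. Also $E$ is concave and $E(a)=0$. By \eqref{P} the equation is $\alpha=y+E/E_y$, and the right-hand side increases from $a$ to $1$. Concavity gives $v=E/E_y\ge y-a$, which implies the bounds on $v$ and $\bar y$.

Next, $\Delta=v+\bar\alpha(1-\bar a\bar b/\bar y^2)$, so $v\le\Delta\le d$. If $\alpha-a\ge(b-a)/2$, then $v\ge d/6$. Otherwise $\bar\alpha\ge\bar a/2$ and
\[
\bar y^2-\bar a\bar b\ge\bar a(b-a)-2\bar a(y-a)\ge\bar a(b-a)/2,
\]
whence $\Delta\ge(b-a)/4\ge d/6$. The two identities follow from $P=0$. Finally, if $y\le\alpha/2$, then $\rho\ge1/2$, $y\le\Delta$, and $(\alpha/y)^2=\alpha N^2(y+\Delta)/\ell^2\le16\Lambda^2$.
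\end{proof}

Let $W_*$ be the value of $W$ at $y=y_*$, and put $X=W-W_*$. Then $y$ is expressed through $\alpha$ and $X$ by $\alpha/y-1=(\alpha/y_*-1)\rme^X$. Given $\alpha_0\in(a,1]$, we write $\alpha=\alpha_0+(\alpha_0-a)z$ and mark values at $z=X=0$ by the subscript $0$. Note that $\rmd/\rmd t=(1+z)\nu\,\rmd/\rmd z$.

\begin{lemma}\label{L:disc}
In a bidisc $|z|,|X|<c_0$ of absolute radius, the functions
\[
f=\Lambda_0^{-2}\rho^2\alpha\bar yP,\quad \Lambda_0^{-1}N\rho^2\alpha\bar y,\quad
p_1,\quad p_2,\quad \frac{y\theta}{\alpha\rho},\quad \nu,\quad W_*',\quad W_*''
\]
are holomorphic and bounded. Moreover, $f(z,0)=0$ and $\operatorname{Re}\partial_Xf\ge c$.
\end{lemma}

\begin{proof}
Put $y=y_0(1+v_0\tilde z/\alpha_0)$. We have $y_0v_0/\alpha_0\le\min(y_0,v_0)$ and $v_0\le\bar y_0$. So for small $z,\tilde z$ each of $\alpha,\rho,y,\bar y,\alpha-y$ differs from its central value by a factor $1+O(|z|+|\tilde z|)$. Write $P(\alpha,y)=P(\alpha_0,y)+(\alpha-\alpha_0)E_y(y)$. By Lemma~\ref{L:root},
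\[
\begin{gathered}
0<E_y(y_0)=\frac{N^2-\eta_0^2}{\alpha_0}\le\frac{N^2(b-a)}{\alpha_0\bar a},\qquad
|E_{yy}|\lesssim N^2\Big(\frac{y_0+d_0}{\alpha_0y_0}+\frac1{\bar a}\Big),\\
|P_{yy}(\alpha_0,y)|\lesssim N^2\Big(\frac{y_0+d_0}{y_0^2}+\frac1{\bar a}\Big),\qquad
-\partial_{\tilde z}P\big|_{z=\tilde z=0}=\frac{2N^2v_0\Delta_0}{\alpha_0\bar y_0}\asymp S_0 .
\end{gathered}
\]
Since $y_0,v_0\le\alpha_0$ and $v_0\le d_0$, Taylor's formula gives $|P|\lesssim S_0$. The implicit function theorem for bounded holomorphic functions now continues $y_*$ to a disc of absolute radius, with $\tilde z=O(z)$.

The function $\log\frac{\alpha-y}{y}-\log\frac{v_0}{y_0}$ is bounded and has $\tilde z$-derivative $-1$ at the origin. Hence $X$ may replace $\tilde z$ as a coordinate. The assertions follow from Lemma~\ref{L:root}, the inequality $N\rho^2\alpha\bar a\le\Lambda$, and the formula $W_*'=\big(\log\frac{\alpha-y_*}{y_*}\big)'+1-\nu$.
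\end{proof}

The next lemma locates the actual solutions. It uses barriers that blow up at the ends of an interval, as in \cite{Ke}, and so needs no boundary data.

\begin{lemma}\label{L:loc}
For each $c_*\in(0,c_0)$, both solutions of Proposition~\ref{P:P6} satisfy $|X|\le c_*$ wherever $\Lambda$ exceeds a constant depending only on $c_*$.
\end{lemma}

\begin{proof}
Work on $|t-t_0|<1$, where $\Lambda\asymp\Lambda_0$ and $W_*',W_*''$ are bounded. By \eqref{apriori}, $|p_1|\le1$, $|p_2|\le2$, and $\bar y\ge1-\ell/(N-1)\ge\bar a/4$.

The inequalities \eqref{apriori} also give $P_y=-2\alpha\xi^2/y+2\bar\alpha\eta^2/\bar y<0$ at the solution. As $P$ is convex in $y$, it is monotone between $y$ and $y_*$. By Lemma~\ref{L:disc}, $X\le-c_*$ therefore implies $P\le-cc_*S$. Furthermore, $P$ is convex in $\rme^X$, because $1/y$ is affine and $y$ is convex in $\rme^X$. Thus $P\ge cS(\rme^X-1)$ for $X\ge0$. Since $N\le S/\Lambda$, for large $\Lambda_0$ the right-hand side of \eqref{Pt} is
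\begin{equation}\label{sign}
\ge c'\Lambda_0^2\rme^X\quad\text{if }X\ge c_*,\qquad\quad \le-c'\Lambda_0^2\quad\text{if }X\le-c_*,
\end{equation}
where $c'>0$ depends only on $c_*$.

Let $\beta=-\Lambda_0^{1/2}\log(1-(t-t_0)^2)$. Suppose that $X(t_0)>c_*$. At a maximum of $X-\beta$ we have $X\ge c_*+\beta$, $X'=\beta'$, and $X''\le\beta''$. There the left-hand side of \eqref{Pt} is at most $C(1+\beta''+\beta'^2)\lesssim\Lambda_0\rme^\beta\le\Lambda_0\rme^X$, contrary to \eqref{sign}.

Suppose that $X(t_0)<-c_*$. At a minimum of $X+\beta$ we have $X\le-c_*-\beta$, $X'=-\beta'$, and $X''\ge-\beta''$. If $|t-t_0|\le1/2$ there, the left-hand side of \eqref{Pt} is at least $-C\Lambda_0$. If $|t-t_0|>1/2$, then by Lemma~\ref{L:root}
\[
\theta=\frac{y(\alpha-y_*)\rme^X}{y_*\alpha\bar y}\le\frac{4\alpha}{y_*}\rme^X\lesssim\Lambda_0\rme^{-c\sqrt{\Lambda_0}}.
\]
Hence $p_1\ge1/2$, and the left-hand side is at least $\beta'^2/4-2\beta''-C\ge-C$. Both cases contradict \eqref{sign}.
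\end{proof}

Equation \eqref{Pt} has a unique formal solution $y=y_*+O(\hbar)$ in powers of $\hbar$, since $P_y\ne0$. Substitute it into \eqref{Ft} and call the result $\sum_j\hbar^j\sigma_j$. Each $\sigma_j$ is rational in $y_*$ and homogeneous of degree $2-j$ in $(r,s,q)$.

\begin{proposition}\label{P:der}
For $j\ge1$ we have $|\sigma_j|\le(Cj)^j\Lambda^{2-j}\nu$. If $n\ge1$, $\Lambda\ge Cn$, and $\hbar=\pm1$, then
\begin{equation}\label{der}
\Big|(\log F)'-\sum_{j=0}^n\hbar^j\sigma_j\Big|\le(Cn)^{n+1}\Lambda^{1-n}\nu .
\end{equation}
\end{proposition}

\begin{proof}
Regard $\eps=\hbar/\Lambda_0$ as a complex variable and divide \eqref{Pt} by $\Lambda_0^2$. By Lemma~\ref{L:disc} and the implicit function theorem, the equation takes the form $X=\Psi(z,\eps,\eps X',\eps^2X'')$ of Lemma~\ref{A:iter}. Let $X^{(n)}$ be the $n$th iterate, defined for $|z|<c_1$ and $|\eps|\le c/n$. Its residual $R$ in the divided equation is bounded and vanishes to order $n+1$ at $\eps=0$. It also vanishes at $\alpha=1$ if this point lies in the disc.

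For points with $\nu\le c_1/2$ we take $\alpha_0=1$, so that $\nu=-z$. Every other point is taken as the center of its own disc, and then $\nu\asymp1$ on a $t$-interval of fixed length around it. In both cases the Schwarz lemma gives
\[
|R|\lesssim\Upsilon\nu,\qquad \Upsilon=(Cn|\eps|)^{n+1},
\]
on a $t$-interval $I$ whose boundary is at distance at least $c$ from the point considered. In the first case $I$ is a half-line.

Now let $\eps=\pm1/\Lambda_0$ and let $X$ be the actual solution. By Lemma~\ref{L:loc}, $|X|\le c_*$ on $I$, and so $|\eps^2X''|\lesssim1+(\eps X')^2$. For small $c_*$, Lemma~\ref{A:grad} in the variable $t/|\eps|$ shows that $\eps X'$ is bounded. Subtracting the equations for $X$ and $X^{(n)}$, we find that $D=X-X^{(n)}$ satisfies
\[
\eps^2D''+\eps pD'-VD=O(\Upsilon\nu),\qquad |p|\lesssim1,\quad V\asymp1 .
\]
Since $|\nu'|,|\nu''|\le\nu$, the functions $\nu$ and $\rme^{\pm ct/|\eps|}$ are strict supersolutions for small $c$. As $D$ is bounded, the maximum principle yields
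\[
|D|\lesssim\Upsilon\nu+\exp\big(-c\operatorname{dist}(t,\partial I)/|\eps|\big).
\]
Near the point considered, the last term is $O(\nu\rme^{-c/|\eps|})$, with a smaller $c$, and hence $O(\Upsilon\nu)$. The linear equation then gives the same bound for $\eps D'$.

The $X$-derivative of the first term of \eqref{Ft} equals $\Lambda_0^2f\,y\theta/(4\alpha\rho)$. So the right-hand side of \eqref{Ft} has the form $\sigma_0+\Lambda_0^2\Xi(z,\eps,X,\eps X')$, with $\Xi$ holomorphic and bounded. Replacing $X$ by $X^{(n)}$ changes $\Xi$ by $O(\Upsilon\nu)$.

At $\alpha=1$ the iterate has $W'=\rho=\theta=1$, $W''=0$, and $R=0$. Equation \eqref{Pt} then forces $y=\ell/(N+\hbar)$, and the right-hand side of \eqref{Ft} equals $-s(s+q)$ for every complex $\hbar$ under consideration. Thus $\Xi$, evaluated on $X^{(n)}$, vanishes at $\alpha=1$. Cauchy's estimates on $|\eps|\le c/n$ and the Schwarz lemma in $z$ now give \eqref{der} and, with $n=j$, the bound on $\sigma_j$.
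\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Use \eqref{der} with $2n+1$ in place of $n$, and average over $\hbar=\pm1$. This removes the odd terms. Integrate from $\alpha$ to $1$, using $\nu\,\rmd t=\rmd\alpha/(\alpha-a)$ and \eqref{integ}. We obtain the terms $f_k=-\int_t^\infty\sigma_{2k+2}\,\rmd t$ with the stated bounds, and the bound on $R_n$ for $\Lambda\ge Cn$. For $C\le\Lambda<Cn$ that bound follows from the case $n=1$ and the bounds on $f_k$, after enlarging the constant. It remains to integrate $\sigma_0$ and $\sigma_2$. Below, $y=y_*$.

Since $\alpha/\bar\alpha=(N^2-\eta^2)/(\xi^2-N^2)$, we have
\[
\sigma_0\,\rmd t=-\frac{E^2}{4E_y}\,\rmd\log\frac{N^2-\eta^2}{\xi^2-N^2}.
\]
For generic parameters this rational differential has only simple poles. Its residues at the zeros of $\xi\mp N$, $N\mp\eta$, $\xi\mp\eta$, $y$, and $\bar y$ are, respectively,
\[
\frac{(N\mp\ell)^2-q^2}4,\quad \frac{(N\mp q)^2-\ell^2}4,\quad \frac{(\ell\pm q)^2-N^2}4,\quad
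-\frac{\ell^2}2,\quad -\frac{q^2}2 .
\]
These are the residues of the differential of \eqref{phi}. So $\sigma_0\,\rmd t=-\rmd\varphi$, and by continuity this holds for all parameters. As $\alpha\to1$ we have $\eta\to Nq/(2s+q)$ and $\xi-N\sim\bar\alpha(N^2-\eta^2)/(2N)$, which gives
\begin{equation}\label{lim0}
-\varphi-s(s+q)\log\bar\alpha\to\Sigma\big[\tfrac12k^2\log k\big].
\end{equation}

The formal solution begins with $y_*+2\hbar N/P_y$. Also $\alpha\bar\alpha E_y=N^2(\Delta-v)$, so that $\dot y=y\bar y(\Delta-v)/(2\Delta)$ and $\theta\dot W_*=(\Delta+v)/(2\Delta)$. Therefore
\[
\frac{\sigma_2}\rho=\frac{y\bar y}{4\Delta}-\frac{y\bar y(\Delta+v)^2}{16v\Delta^2},\qquad
\sigma_2\,\rmd t=-\frac18\Big(\frac1v-\frac1\Delta\Big)\rmd y .
\]
We have $v=E/E_y$, $T=N^2y^2\bar y^2E_y\Delta$, and $T_y=-3N^2y^2\bar y^2E_y$. It follows that $\sigma_2\,\rmd t=-\frac18\rmd\log E-\frac1{24}\rmd\log T$. At $\alpha=1$,
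\begin{equation}\label{lim2}
E=\frac{4Ns(s+q)}{2s+q},\qquad T=\frac{4\ell^2s(s+q)(2s+q)}N .
\end{equation}
Finally, $\Sigma[1]=1$ and $\Sigma[k]=\Sigma[k^2]=0$. Hence the right-hand side of \eqref{at1} equals $\Sigma[\frac12k^2\log k-\frac1{12}\log k+\gamma(k)]+\zeta'(-1)$. Together with \eqref{lim0} and \eqref{lim2}, this gives the constant in \eqref{dis}.
\end{proof}

\subsection{Asymptotic expansion in the ordered regime}

Let $\phi_j$ be $\sqrt w$ times the $j$th orthonormal polynomial for $w$ on $[0,1]$. Put $K=\sum_{j<s}\phi_j^2$ and $\mathcal N=\int_0^\alpha K\,\rmd z$. By Proposition~\ref{P:JUE}, $F$ is a gap probability of a determinantal process with a symmetric kernel and density $K$. Therefore
\begin{equation}\label{Bonf}
\mathcal N-\mathcal N^2/2\le1-F\le\mathcal N .
\end{equation}

The operator $z\bar z\,\partial_z+\frac12-z$ is skew-symmetric and tridiagonal in the basis $\phi_j$. So the derivative of $z\bar zK$ telescopes to a constant multiple of $\phi_s\phi_{s-1}$. The Jacobi differential equation reads $4\ddot\phi=(Q\mp2N\alpha\bar\alpha)\phi$ for $\phi=\phi_s$ and $\phi=\phi_{s-1}$, respectively. Let $J_+,J_-,J_1,J_2$ be the values of $\dot f/f$ for $f=\phi_s^2,\ \phi_{s-1}^2,\ \alpha\bar\alpha K,\ \mathcal N$. Then, with $\hbar=1$,
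\begin{equation}\label{Ricc}
\begin{gathered}
2\hbar\dot J_\pm=Q-J_\pm^2\mp2\hbar N\alpha\bar\alpha,\\
\hbar\dot J_1=J_1\big(\tfrac12(J_++J_-)+\hbar(1-2\alpha)-J_1\big),\qquad
\hbar\dot J_2=J_2(J_1-J_2).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
In this proof $t=\log\frac\alpha{a-\alpha}$, $\rho=\frac{a-\alpha}{a\bar\alpha}$, and $\nu=\alpha/a$. Then $f'=\rho\dot f$ and $\Lambda=\rho\sqrt Q$. Setting $J_i=\sqrt Q\,(1+X_i)$ turns \eqref{Ricc} into
\[
\begin{gathered}
\frac\hbar\Lambda X'=\mathcal V(X)+\frac\hbar\Lambda H(\alpha,X),\\
\mathcal V=\Big(-X_\pm-\tfrac12X_\pm^2,\ (1+X_1)\big(\tfrac12(X_++X_-)-X_1\big),\ (1+X_2)(X_1-X_2)\Big).
\end{gathered}
\]
Here $H$ is affine in $X$. Its coefficients are linear combinations of $(\log Q)'$, $\rho(1-2\alpha)$, and $\nu\sqrt{(a-\alpha)/(b-\alpha)}$. These functions and $\Lambda_0/\Lambda$ are holomorphic and bounded on every disc $\alpha=\alpha_0+(a-\alpha_0)z$, $|z|<1/2$, with $0\le\alpha_0<a$.

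The Jacobian of $\mathcal V$ at $0$ is triangular with all eigenvalues $-1$. Hence the flow of $\mathcal V$ is strictly contracting near $0$ in a suitable Euclidean norm. At $\alpha=0$ we have $X=(0,0,1/\ell,1/\ell)$ and $\Lambda=\ell$, and $\Lambda$ decreases with $\alpha$. It follows that $X$ stays finite, with $|X|\lesssim1/\Lambda$, as long as $\Lambda\ge C$.

Put $\eps=\hbar/\Lambda_0$ and take the iterate $X^{(n)}$ of Lemma~\ref{A:iter}. Choose the discs as in Proposition~\ref{P:der}, with $\alpha_0=0$ in place of $\alpha_0=1$. For $\hbar=1$ and $\Lambda_0\ge Cn$, the difference $D=X-X^{(n)}$ satisfies $\eps|D|'\le-c|D|+C\Upsilon\nu$. By Gronwall's inequality, $|D|\lesssim\Upsilon\nu$ at the point considered.

The formal solution of \eqref{Ricc} has
\[
J_2=\sqrt Q+\hbar\Big(1-2\alpha-\frac{3\dot Q}{2Q}\Big)+O(\hbar^2).
\]
At $\alpha=0$ the iterate gives exactly $J_2=\ell+\hbar$, so the higher coefficients vanish there. Cauchy's estimates and the Schwarz lemma yield
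\[
(\log\mathcal N)'=\Lambda+\big(\log(\alpha\bar\alpha Q^{-3/2})\big)'+\sum_{k=1}^{n-1}g_k'
+O\big((Cn)^{n+1}\Lambda^{-n}\nu\big).
\]
Here $g_k'$ is the coefficient of $\hbar^{k+1}$ in $\rho J_2$, and $|g_k'|\le(Ck)^{k+1}\Lambda^{-k}\nu$.

Integrate from $0$ to $\alpha$, using $\chi'=-\Lambda$, $\nu\,\rmd t=\rmd\alpha/(a-\alpha)$, and \eqref{integ}. The closed form in \eqref{chi} is checked by differentiation. By \eqref{six} it gives
\[
\lim_{\alpha\to0}(\chi+\ell\log\alpha)=\log\frac{\ell^{2\ell}s^s(s+q)^{s+q}}{r^r(r+q)^{r+q}}.
\]
This limit, \eqref{at0}, and \eqref{Bonf} fix the constant. We obtain \eqref{ord} with $\log\mathcal N$ on the left. The condition $\Lambda\ge Cn$ is removed as before.

The argument of the first logarithm on the right of \eqref{ord} equals $\frac{\nu(b-a)}{8\pi\Lambda(b-\alpha)}$, and that of the second is bounded. Also $\chi=\int_t^\infty\Lambda\,\rmd t\ge c\Lambda$, since $(\log\Lambda)'$ is bounded. The case $n=1$ therefore gives
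\begin{equation}\label{small}
1-F\le\mathcal N\lesssim\rme^{-\chi}\le\rme^{-c\Lambda}.
\end{equation}
By \eqref{Bonf}, the difference $\log(1-F)-\log\mathcal N$ is absorbed in $R_n$.
\end{proof}

\subsection{Asymptotic expansion in the critical regime}

Here we prove Theorem~\ref{T3}. Constants may now depend on $n$, the parameter $h$ is small, and primes denote derivatives in $x$.

\subsubsection*{The rescaled equation}
Define $u>0$ by $\rme^W=\delta u^2$, and put $\eps=\hbar\sqrt h$, $z_1=hx$, $z_2=hu^2$. Then $\alpha$ and $y=\alpha/(1+\bar\alpha\kappa z_2)$ are holomorphic in $z=(z_1,z_2)$ in a fixed bidisc, with
\[
a-\alpha=\kappa a\bar a\,(z_1+O(|z|^2)),\qquad \alpha-y=\kappa a\bar a\,z_2\,(1+O(|z|)).
\]
For $|y-a|\le\kappa a\bar a/2$ we have $|E(y)|\lesssim N^2\kappa(b-a)$, while $E_y(a)=N^2(b-a)/(a\bar a)$. Cauchy's estimates and \eqref{P} give
\[
\frac{E}{N^2\kappa(b-a)}=-z_1-z_2+O(|z|^2),\qquad \frac{P}{N^2\kappa(b-a)}=z_1+2z_2+O(|z|^2).
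\]
Multiply \eqref{PW} by $\delta^2u/4$ and \eqref{FW} by $-\delta$. Since $\delta^2a\bar aN^2\kappa(b-a)=4/h$ and $\delta^2a\bar aN=2\sqrt{ha/b}$, we obtain
\begin{gather}
u''=xu+2u^3+\eps^{-2}uH_0+\eps uH_1+\eps^2uu'^2H_2+\eps^4u^2u'H_3,\label{Pu}\\
(\log F)'=u'^2-xu^2-u^4+u'^2H_4+\eps^{-2}u^2H_5 .\label{Fu}
\end{gather}
Here $H_i=H_i(\eps^2x,\eps^2u^2)$. The functions $H_i(z)$ are holomorphic and bounded in a fixed bidisc, and depend only on $a$ and $b$. Moreover $H_0,H_5=O(|z|^2)$ and $H_4=O(|z|)$.

\subsubsection*{The approximate solution}
Let $u_0$ be the Hastings--McLeod solution of $u_0''=xu_0+2u_0^3$. It is positive, with $u_0\sim\mathrm{Ai}(x)$ at $+\infty$ and $u_0\sim\sqrt{-x/2}$ at $-\infty$ \cite{HM}. Also $(\log F_{\rm TW})'=u_0'^2-xu_0^2-u_0^4$ \cite{TW}. We construct a formal solution $\sum\eps^ju_j$ of \eqref{Pu} with
\begin{equation}\label{uj}
|u_j|\lesssim\omega_{(j+1)/2},\qquad |u_j'|\lesssim\omega_{(j+2)/2}.
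\end{equation}

Give $x,u,u',\eps$ the weights $1,\frac12,1,-\frac12$. Every monomial on the right of \eqref{Pu} has weight at most $3/2$ and contains a factor $u$. By induction, the equation for $u_j$ is therefore
\[
-u_j''+(x+6u_0^2)u_j=O(\omega_{(j+3)/2}),
\]
with a right-hand side determined by the earlier terms. Solve the Dirichlet problems on growing intervals. By Lemma~\ref{A:bar} and the maximum principle the solutions are $O(\omega_{(j+1)/2})$, and a subsequential limit gives $u_j$. The bound on $u_j'$, also for $j=0$, follows by interpolation on intervals of length $\jx^{-1/2}$.

Let $L=h^{-1/3}$ and $I=[-2L,2L]$. On $I$ the quantity $\eps\jx^{1/2}$ is small. The same count of weights shows that $\tilde u=\sum_{j<2n}\eps^ju_j$ solves \eqref{Pu} on $I$ up to $O(h^n\omega_{n+3/2})$.

\subsubsection*{A priori bounds}
Recall that $\Lambda\asymp|x|^{3/2}$ on $I$. By Lemmas~\ref{L:root} and~\ref{L:loc}, there is an absolute $x_0$ such that
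\begin{equation}\label{lower}
u^2\asymp|x|,\qquad -2L\le x\le-x_0 .
\end{equation}

Let $\alpha_1$ correspond to $x=-2L$. By \eqref{apriori}, $W\to-\infty$ as $\alpha\to0$, so $W$ attains its maximum on $(0,\alpha_1]$. If it does so at $\alpha_1$, then $u^2\lesssim L$ by \eqref{lower}. At an interior maximum, \eqref{PW} gives $P\le2N$. Since $E_y>0$ by \eqref{apriori} and $E$ is concave, $P\ge-E(y)\ge E_y(a)(a-y)$. Therefore
\[
a-y\le2N/E_y(a)=\delta a\bar a\sqrt{ha/b}.
\]
Together with $y<\alpha\le a+C\delta a\bar aL$, this again gives $u^2\lesssim L$.

Thus $u\lesssim\sqrt L$ on $I$, and \eqref{Pu} is valid there. It gives $|u''|\lesssim L^{3/2}+h\sqrt L\,u'^2$, so $|u'|\lesssim L$ by Lemma~\ref{A:grad}.

\subsubsection*{Comparison}
By these bounds, $D=u-\tilde u$ satisfies on $I$
\[
\begin{gathered}
-D''+pD'+VD=O(h^n\omega_{n+3/2}),\\
p=O(h^{1/2}),\qquad V=x+2(u^2+u\tilde u+\tilde u^2)+O(h^{1/3}).
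\end{gathered}
\]
Since $u,u_0>0$ and $\tilde u=u_0+O(h^{1/2}\jx)$, estimate \eqref{lower} implies
\[
V\ge V_*-Ch^{1/3}\jx,\qquad V_*=x+2u_0^2+c\max(-x-x_0,0).
\]
Apply Lemma~\ref{A:bar} to $V_*$, with the weights $\omega_{n+1/2}$ and $\cosh3x$. For small $h$ the resulting barriers remain strict supersolutions of the equation for $D$. Hence
\[
|D|\lesssim h^n\omega_{n+1/2}+\sqrt L\,\rme^{-6L}\cosh3x .
\]
For $|x|\le L+1$ the first term dominates. There $|V|\lesssim\jx$, and the equation gives $|D'|\lesssim h^n\omega_{n+1}$ for $|x|\le L$.

Insert this into \eqref{Fu}, whose monomials have weight at most $2$. Averaging over $\hbar=\pm1$ removes the odd powers of $\eps$, and we obtain
\begin{equation}\label{critder}
(\log F)'=(\log F_{\rm TW})'+\sum_{k=1}^{n-1}h^kL_k'+O(h^n\omega_{n+2}),\qquad |x|\le L .
\end{equation}
As \eqref{Fu} is at least quadratic in $(u,u')$, we have $|L_k'|\lesssim\omega_{k+2}/(1+\rme^x)$ on the whole line. We normalize $L_k$ by $L_k(+\infty)=0$.

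For $x>0$ the derivative $\rmd\chi/\rmd x=\delta\sqrt Q$ is increasing, and it equals $2\sqrt x\,(1+O(hx))$ for $x\le L$. So $\chi\ge2x$ for $x\ge L$. By \eqref{small}, each term on the left of \eqref{crit} is then separately $O(h^n\omega_{n+3})$ for $x\ge L$. Integrating \eqref{critder} from $x$ to $L$ completes the proof of Theorem~\ref{T3}.\qed

\begin{proof}[Proof of Corollary~\ref{Cor}]
We may assume that $\mu$ is large. For $x\ge-h^{-1/4}$, formula \eqref{crit} with $n=1$ gives $|F-F_{\rm TW}|\lesssim h\,\omega_4F_{\rm TW}\lesssim h$. For smaller $x$, both functions are $O(h)$ by monotonicity.
\end{proof}

\section{Conclusion}

The expansions of the EFP hold for every rectangle and every free-fermion weight. Their accuracy is governed by $\Lambda$ away from the arctic ellipse and by $\mu$ near it. Apart from P6 and the Jacobi equation, the proof uses only the inequalities \eqref{apriori} and the two limits \eqref{at1} and \eqref{at0}.

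The theorems say nothing when both $\Lambda$ and $\mu$ are bounded. We have not estimated the growth of $C_n$ in Theorem~\ref{T3}, nor identified the exponentially small term left after optimal truncation of \eqref{dis}. The argument relies on Proposition~\ref{P:JUE} and is confined to the free-fermion weights.

\appendix
\section{Three lemmas on differential equations}

The first lemma is a form of the iteration on shrinking discs used in averaging theory; cf.~\cite{Ne}.

\begin{lemma}\label{A:iter}
Let a scalar or vector function $\Psi(z,\eps,m_1,m_2)$ be holomorphic and bounded in a polydisc about the origin, with $\Psi(z,0,0,0)=0$. Let the prime denote $g(z)\,\rmd/\rmd z$, with $g$ holomorphic and bounded. Put
\[
X^{(0)}=0,\qquad X^{(j+1)}=\Psi\big(z,\eps,\eps(X^{(j)})',\eps^2(X^{(j)})''\big).
\]
There are constants $c_1,c,C$, depending only on the radii and the bounds, such that $X^{(1)},\dots,X^{(n+1)}$ and their first two derivatives are holomorphic and at most $C|\eps|$ in modulus for $|z|<c_1$, $|\eps|\le c/n$. For $n\ge1$, the difference $X^{(n+1)}-X^{(n)}$ vanishes to order $n+1$ at $\eps=0$ and vanishes at the zeros of $g$.
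\end{lemma}

\begin{proof}
Let $r_0$ be the radius in $z$. By the Schwarz lemma, $|\Psi|\le M(|\eps|+|m_1|+|m_2|)$ for some $M$. Suppose that $|X^{(j)}|\le2M|\eps|$ for $|z|<r_0(1-\frac j{2n+2})$. On the next disc of this family, Cauchy's estimates give
\[
|\eps(X^{(j)})'|+|\eps^2(X^{(j)})''|\le C(n|\eps|+n^2|\eps|^2)|\eps|\le|\eps|,
\]
provided that $c$ is small. So the bound passes to $X^{(j+1)}$, and we may take $c_1=r_0/4$. Each iteration fixes one more Taylor coefficient in $\eps$. At a zero of $g$, every iterate with $j\ge1$ equals $\Psi(z,\eps,0,0)$.
\end{proof}

The second is the classical gradient bound of Bernstein and Nagumo.

\begin{lemma}\label{A:grad}
Suppose that $|X|\le B$ and $|X''|\le M+kX'^2$ on a closed interval of length at least $1$, and that $16kB\le1$. Then $|X'|\le4\max(B,\sqrt{MB})$.
\end{lemma}

\begin{proof}
We may assume that the interval has length $1$. Let $m=\max|X'|>4B$. Apply the mean value theorem on a subinterval of length $4B/m$ containing a point of maximum. This gives $m\le m/2+4B(M+km^2)/m$, whence $m^2\le16MB$.
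\end{proof}

The third expresses the positivity of the linearization about the Hastings--McLeod solution. That property has been used for boundary layers of the Gross--Pitaevskii equation \cite{GP}.

\begin{lemma}\label{A:bar}
Let $V$ be continuous, with $V\ge x+2u_0^2$, $V\not\equiv x+2u_0^2$, and $V\asymp|x|$ for large $|x|$. Let $\omega$ be $\omega_p$ or $\cosh3x$. Then there is a function $\Omega\asymp\omega$ with $|\Omega'|\lesssim\Omega$ and $-\Omega''+V\Omega\ge c\jx\Omega$. The constants depend on $V$ and $\omega$.
\end{lemma}

\begin{proof}
The operator $-\rmd^2/\rmd x^2+V$ has discrete spectrum and a positive ground state $\psi$. Both $\psi$ and $\psi'$ decay faster than any exponential. The lowest eigenvalue $e_0$ is positive, since $e_0\int\psi u_0=\int(V-x-2u_0^2)\psi u_0$. As $|\omega'|+|\omega''|\lesssim\omega$, the function $\omega$ satisfies the required inequality outside a compact set. Take $\Omega=\omega+M\psi$ with $M$ large.
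\end{proof}

\end{document}
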